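\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title[Spectra of weighted composition operators]{A short proof of the Gao--Zhou theorem on spectra of weighted composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Zhou found the spectra of non-invertible weighted composition operators induced by disk automorphisms on $H^2(\D)$ and $A^2_\alpha(\D)$. We give a short proof of their results. One argument fills in the spectrum for all automorphisms of infinite order and for all these spaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Write $\D$ for the open unit disk, $m$ for normalized arc length on $\partial\D$, and $dA$ for area measure. The Hardy space $H^2(\D)$ and the weighted Bergman spaces $A^2_\alpha(\D)$, $\alpha>-1$, consist of the analytic functions on $\D$ for which, respectively,
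$$\|f\|^2=\lim_{r\to1}\int_{\partial\D}|f(r\zeta)|^2\,dm(\zeta),\qquad
\|f\|^2=\frac{1+\alpha}{\pi}\int_\D|f|^2(1-|z|^2)^\alpha\,dA$$
is finite. An automorphism $\varphi$ of $\D$ and a function $\psi\in H^\infty(\D)$ define on each of these spaces the bounded operator
$$C_{\psi,\varphi}f=\psi\cdot(f\circ\varphi).$$

Kamowitz \cite{Kam} computed the spectra of such operators on the disk algebra $A(\D)$. On Hardy and Bergman spaces the invertible operators were studied in \cite{Gun,Hyv,GZ1,OM}, and the non-invertible ones by Gao and Zhou \cite{GZ}.

The proof in \cite{GZ} has four constructions of approximate eigenvectors for the adjoint, chosen according to the type of $\varphi$ and the position of the zeros of $\psi$. It uses Birkhoff's ergodic theorem, Jensen's formula, uniform estimates for interpolating sequences, and part of a proof from \cite{Hyv}. Dong, Gao and Zhou \cite{DGZ} later treated elliptic symbols with discontinuous weights on Bergman spaces, using ergodic theory on the maximal ideal space of $H^\infty(\D)$.

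The work closest in method to ours is that of Kitover and Orhon \cite{KO} on rotation-like operators. There is also an earlier paper of Kitover \cite{Kit} on spectra of weighted conformal substitutions in spaces of analytic functions, of which we have seen only the abstract.

\subsection{Main Results}

Let $X=H^2(\D)$ and $\gamma=1/2$, or let $X=A^2_\alpha(\D)$ and $\gamma=(\alpha+2)/2$. Throughout, $\psi\in H^\infty(\D)$ is not the zero function, and $T=C_{\psi,\varphi}$ acts on $X$. We prove the following results of \cite{GZ}, in which $T$ is not invertible.

$\bullet$ If $\varphi$ is elliptic of infinite order with fixed point $a\in\D$, and $\psi\in A(\D)$ has outer part $v$, then the spectrum of $T$ is the disk $|\lambda|\le|v(a)|$ (Theorem \ref{ell}). Elliptic automorphisms of finite order are covered by Theorem \ref{rat}.

$\bullet$ If $\varphi$ is hyperbolic and $\psi$ is continuous at its fixed points $a,b\in\partial\D$, then the spectrum is the disk
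$|\lambda|\le\max\{|\psi(a)|\varphi'(a)^{-\gamma},|\psi(b)|\varphi'(b)^{-\gamma}\}$ (Theorem \ref{hyp}).

$\bullet$ If $\varphi$ is parabolic and $\psi$ is continuous at its fixed point $a\in\partial\D$, then the spectrum is the disk $|\lambda|\le|\psi(a)|$ (Theorem \ref{par}).

The main observation is that $T^n$ has the same norm on every nonzero $H^\infty$-invariant subspace as on $X$. A circular gap in the spectrum would produce such a subspace with a smaller spectral radius, so there are no gaps. Multiplication by eigenfunctions of $f\mapsto f\circ\varphi$ then fills each circle. We never need to locate the zeros of $\psi$.

Several ingredients are borrowed. Rotating approximate eigenvectors, and testing a gap by the growth of orbits in spectral subspaces, are devices found in \cite[Section 3]{KO}, where the result on gaps is stated for invertible weights. Our parabolic estimate is a variant of an argument in the same section. The eigenfunctions in Section 3 go back to Nordgren \cite{Nor} and Cowen \cite{Cow}. The spectral radii are computed along the lines of \cite{Kam,Gun,Hyv,GZ}, and the finite order case is a matrix version of the argument in \cite{GZ}. The simplification comes from Lemmas \ref{norm} and \ref{disk}, which replace all four constructions mentioned above.

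\subsection{Preliminaries}

The spectrum, approximate point spectrum and spectral radius of $T$ are written $\sigma(T)$, $\sigma_{ap}(T)$ and $r(T)$, and $\Gamma_t=\{\lambda:|\lambda|=t\}$. Besides the spectral radius formula, we need two textbook facts \cite[Chapter VII]{Con}. The first is that $\partial\sigma(T)\subset\sigma_{ap}(T)$. The second is the Riesz decomposition: if $\sigma(T)$ is the disjoint union of nonempty closed sets $\sigma_1$ and $\sigma_2$, then $X$ is the direct sum of nonzero closed $T$-invariant subspaces $E$ and $F$ with $\sigma(T|_E)=\sigma_1$ and $\sigma(T|_F)=\sigma_2$.

Let $\varphi_n$, $n\in\mathbb Z$, be the iterates of $\varphi$, and put $g_{(n)}=\prod_{k=0}^{n-1}g\circ\varphi_k$ for a function $g$ and $n\ge1$. Fix a branch of $(\varphi')^\gamma$. A change of variables shows that $Uf=(\varphi')^\gamma(f\circ\varphi)$ is an isometry of $X$. Define bounded analytic functions
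$$w=\psi/(\varphi')^\gamma,\qquad u_n=w_{(n)}\circ\varphi_{-n}.$$
Since $Tf=wUf$ and $U(gf)=(g\circ\varphi)Uf$, we have $T^nf=w_{(n)}U^nf=U^n(u_nf)$. Hence
\begin{equation}\label{mult}
\|T^nf\|=\|u_nf\|,\qquad f\in X.
\end{equation}

\begin{lemma}\label{norm}
Let $E$ be a nonzero subspace of $X$ with $gE\subset E$ for all $g\in H^\infty(\D)$. Then $\|T^n|_E\|=\|w_{(n)}\|_\infty$ for every $n\ge1$. In particular,
$$r(T)=\lim_{n\to\infty}\|w_{(n)}\|_\infty^{1/n}.$$
\end{lemma}

\begin{proof}
By \eqref{mult}, $M=\|T^n|_E\|$ is the norm of multiplication by $u_n$ on $E$. So $M\le\|u_n\|_\infty=\|w_{(n)}\|_\infty$. For the reverse inequality we use the usual proof that multipliers are bounded. Take $0\ne f\in E$, and let $C_z$ be the norm of evaluation at $z\in\D$. Then
$$|u_n(z)|^k|f(z)|\le C_z\|u_n^kf\|\le C_zM^k\|f\|,\qquad k\ge1.$$
Taking $k$-th roots and letting $k\to\infty$ gives $|u_n|\le M$ off the zeros of $f$, and so on all of $\D$. For the last assertion take $E=X$.
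\end{proof}

\begin{lemma}\label{disk}
Suppose that $T$ is not invertible.

{\rm(i)} Every circle $\Gamma_t$ with $0<t<r(T)$ meets $\sigma(T)$.

{\rm(ii)} If $\Gamma_{|\lambda|}\subset\sigma(T)$ for every $\lambda\in\sigma_{ap}(T)$ with $|\lambda|<r(T)$, then $\sigma(T)=\{\lambda:|\lambda|\le r(T)\}$.
\end{lemma}

\begin{proof}
(i) Suppose that $\Gamma_t$ misses $\sigma(T)$. There is spectrum outside $\Gamma_t$ because $t<r(T)$, and inside $\Gamma_t$ because $0\in\sigma(T)$. Let $X=E\oplus F$ be the Riesz decomposition, with $E\ne\{0\}$ belonging to the inner part. Then
$$E=\{f\in X: t^{-n}\|T^nf\|\to0\}.$$
Indeed, the right side is a linear subspace, and it contains $E$ since $r(T|_E)<t$. If $f\in F$ lies in it, then $f=0$, since $r((T|_F)^{-1})<1/t$ gives
$$\|f\|\le t^n\|(T|_F)^{-n}\|\cdot t^{-n}\|T^nf\|\to0.$$

By \eqref{mult}, $\|T^n(gf)\|\le\|g\|_\infty\|T^nf\|$ for $g\in H^\infty(\D)$, so $gE\subset E$. Now Lemma \ref{norm} gives $r(T)=r(T|_E)<t$, a contradiction.

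(ii) Let $0<t<r(T)$. If $\Gamma_t\not\subset\sigma(T)$, then by (i) and connectedness $\Gamma_t$ contains a point of $\partial\sigma(T)\subset\sigma_{ap}(T)$, which contradicts the hypothesis. So the closed set $\sigma(T)$ contains all these circles, as well as $0$.
\end{proof}

To check the hypothesis of (ii), we use functions $h\in H^\infty(\D)$ with $h\circ\varphi=\omega h$ for a constant $|\omega|=1$. They satisfy $(T-\omega\lambda)(hf)=\omega h(T-\lambda)f$. So if $f_j$ are unit vectors with $(T-\lambda)f_j\to0$, then
\begin{equation}\label{rot}
\liminf_{j\to\infty}\|hf_j\|>0\quad\Longrightarrow\quad\omega\lambda\in\sigma_{ap}(T).
\end{equation}

\section{Elliptic Automorphisms}

Let $\varphi$ fix $a\in\D$, and put $\eta=\varphi'(a)$ and $\phi(z)=(a-z)/(1-\bar az)$. Conjugating $T$ by the involution $f\mapsto f\circ\phi$ replaces $\varphi$ by the rotation $z\mapsto\eta z$, the weight $\psi$ by $\psi\circ\phi$, and its outer part $v$ by $v\circ\phi$. In the proofs of this section we may therefore take $a=0$ and $\varphi(z)=\eta z$. Then $|w|=|\psi|$.

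\subsection{Spectral Radius}

\begin{lemma}\label{rad1}
If $\eta$ is not a root of unity and $\psi\in A(\D)$, then $r(T)=|v(a)|$.
\end{lemma}

\begin{proof}
By the definition of the outer part, $\log|v(0)|=\int\log|\psi|\,dm$. Hence
$$\log\|\psi_{(n)}\|_\infty\ge\int\log|\psi_{(n)}|\,dm=n\log|v(0)|,$$
and $r(T)\ge|v(0)|$ by Lemma \ref{norm}.

For continuous $g$ on $\partial\D$, the averages $\frac1n\sum_{k=0}^{n-1}g(\eta^k\zeta)$ tend to $\int g\,dm$ uniformly in $\zeta$. (This is Weyl's argument: sum a geometric series for $g=\zeta^l$, $l\in\mathbb Z$, and approximate by trigonometric polynomials.) Take $g=\log(|\psi|+\epsilon)$ with $\epsilon>0$. The maximum principle gives
$$\log r(T)=\lim_{n\to\infty}\frac1n\log\|\psi_{(n)}\|_\infty\le\int\log(|\psi|+\epsilon)\,dm.$$
As $\epsilon\downarrow0$, the right side tends to $\log|v(0)|$ by monotone convergence.
\end{proof}

\subsection{The Spectrum}

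\begin{theorem}\label{ell}
Let $\varphi$ be elliptic with fixed point $a$, where $\varphi'(a)$ is not a root of unity. Let $\psi\in A(\D)$ have outer part $v$. If $T$ is not invertible, then
$$\sigma(T)=\{\lambda:|\lambda|\le|v(a)|\}.$$
\end{theorem}

\begin{proof}
The monomials are an orthogonal basis of $X$, and
$$\frac{\|z^{n+1}\|^2}{\|z^n\|^2}=\frac{n+1}{n+2\gamma}\ge\frac1{2\gamma},$$
so multiplication by $z$ is bounded below. By \eqref{rot} with $h(z)=z$, we get $\eta\,\sigma_{ap}(T)\subset\sigma_{ap}(T)$. The powers of $\eta$ are dense in $\Gamma_1$, so $\Gamma_{|\lambda|}\subset\sigma(T)$ for each $\lambda\in\sigma_{ap}(T)$. Apply Lemmas \ref{disk} and \ref{rad1}.
\end{proof}

\subsection{Rational Rotation}

\begin{theorem}\label{rat}
Let $\varphi$ be elliptic with fixed point $a$, where $\varphi'(a)$ is a primitive $N$-th root of unity, and let $\psi\in H^\infty(\D)$. Then $\sigma(T)$ is the closure of
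$$\Lambda=\{\lambda:\lambda^N\in\psi_{(N)}(\D)\}.$$
For each $\lambda\in\Lambda$, the range of $T-\lambda$ is not dense.
\end{theorem}

\begin{proof}
The operator $T^N$ is multiplication by $\psi_{(N)}$. If $\lambda\notin\overline\Lambda$, then $\lambda^N\notin\overline{\psi_{(N)}(\D)}$, because the $N$-th power map is open. So $T^N-\lambda^N$ is invertible, and hence so is $T-\lambda$.

Now let $\lambda^N=\psi_{(N)}(z_0)$ with $z_0\in\D$. Define a bounded surjection $J:X\to\mathbb C^N$ as follows. If $z_0\ne0$, let $Jf=(f(\eta^kz_0))_{k=0}^{N-1}$. If $z_0=0$, let $Jf$ list the first $N$ Taylor coefficients of $f$. Then $JT=BJ$, where the matrix $B$ is a cyclic shift with weights $\psi(\eta^kz_0)$ in the first case, and is triangular with diagonal entries $\eta^k\psi(0)$ in the second. In both cases $\det(\lambda-B)=\lambda^N-\psi_{(N)}(z_0)=0$. Thus the range of $T-\lambda$ lies in the proper closed subspace $J^{-1}\big((B-\lambda)\mathbb C^N\big)$.
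\end{proof}

\section{Hyperbolic \& Parabolic Automorphisms}

Let $a,b\in\partial\D$ be the fixed points of $\varphi$. In the parabolic case $b=a$ and $\varphi'(a)=1$. Take a M\"obius map $\kappa$ of $\D$ onto the upper half-plane $\Pi$ with $\kappa(a)=\infty$, and with $\kappa(b)=0$ if $b\ne a$. It conjugates $\varphi$ to a translation in the parabolic case and to a dilation in the hyperbolic case. Put $\tau=\kappa$ in the first case and $\tau=\log\kappa$ (principal branch) in the second. Then, for some real $c\neq0$,
$$\tau\circ\varphi=\tau+c,\qquad\operatorname{Im}\tau>0,$$
and $\tau$ is bounded outside every neighbourhood of $\{a,b\}$.

\subsection{Spectral Radius}

\begin{lemma}\label{rad2}
If $\psi$ is continuous at $a$ and $b$, then
$$r(T)=\max\{|\psi(a)|\varphi'(a)^{-\gamma},\,|\psi(b)|\varphi'(b)^{-\gamma}\}.$$
\end{lemma}

\begin{proof}
The right side is $\rho=\max\{|w(a)|,|w(b)|\}$. Letting $z$ tend to $a$ or $b$ in $w_{(n)}(z)$ gives $\|w_{(n)}\|_\infty\ge\rho^n$. Given $\epsilon>0$, choose $L$ so that $|w|\le\rho+\epsilon$ wherever $|\tau|>L$. Since $\tau\circ\varphi_k=\tau+kc$, each orbit has at most $1+2L/|c|$ points where $|\tau|\le L$. Hence $\|w_{(n)}\|_\infty\le C_\epsilon(\rho+\epsilon)^n$ with $C_\epsilon$ independent of $n$. Apply Lemma \ref{norm}.
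\end{proof}

\subsection{The Spectra}

For $s>0$ put $h_s=e^{is\tau}$. Then $|h_s|\le1$ and $h_s\circ\varphi=e^{isc}h_s$, and the numbers $e^{isc}$ cover $\Gamma_1$.

\begin{theorem}\label{hyp}
Let $\varphi$ be hyperbolic, and let $\psi\in H^\infty(\D)$ be continuous at the fixed points $a$ and $b$. If $T$ is not invertible, then
$$\sigma(T)=\big\{\lambda:|\lambda|\le\max\{|\psi(a)|\varphi'(a)^{-\gamma},\,|\psi(b)|\varphi'(b)^{-\gamma}\}\big\}.$$
\end{theorem}

\begin{proof}
Here $\operatorname{Im}\tau<\pi$, so $|h_s|\ge e^{-\pi s}$. By \eqref{rot}, $\Gamma_{|\lambda|}\subset\sigma(T)$ for each $\lambda\in\sigma_{ap}(T)$. Apply Lemmas \ref{disk} and \ref{rad2}.
\end{proof}

\begin{theorem}\label{par}
Let $\varphi$ be parabolic, and let $\psi\in H^\infty(\D)$ be continuous at the fixed point $a$. If $T$ is not invertible, then
$$\sigma(T)=\{\lambda:|\lambda|\le|\psi(a)|\}.$$
\end{theorem}

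\begin{proof}
By Lemma \ref{rad2}, $r(T)=|\psi(a)|$. Let $\lambda\in\sigma_{ap}(T)$ with $|\lambda|<r(T)$, and take unit vectors $f_j$ with $(T-\lambda)f_j\to0$. Fix $s>0$ and $q$ with $|\lambda|<q<r(T)$.

As $z\to a$ we have $|u_1(z)|\to|\psi(a)|$, so $|u_1|\ge q$ in a neighbourhood of $a$. Outside that neighbourhood $\tau$ is bounded, so $|h_s|$ is bounded away from zero. Hence $q^2\le|u_1|^2+C|h_s|^2$ on $\D$ for some $C>0$. Multiply by $|f_j|^2$, integrate, and use \eqref{mult}:
$$q^2\le\|Tf_j\|^2+C\|h_sf_j\|^2.$$
Since $\|Tf_j\|\to|\lambda|<q$, we get $\liminf_j\|h_sf_j\|>0$. As $s$ was arbitrary, \eqref{rot} gives $\Gamma_{|\lambda|}\subset\sigma(T)$. Apply Lemma \ref{disk}.
\end{proof}

This completes the proof of all the results listed in Section 1.2.

\section{Further Questions}

Gao and Zhou end \cite{GZ} by asking what happens when the continuity assumptions are dropped. For non-invertible operators, the method above gives the following answer. Elliptic symbols are studied in \cite{KO,DGZ}, and in view of \cite{Kit} we make no claim of priority for the statement.

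\begin{proposition}
Let $\varphi$ be an automorphism of infinite order and let $\psi\in H^\infty(\D)$. If $T$ is not invertible, then
$$\sigma(T)=\Big\{\lambda:|\lambda|\le\lim_{n\to\infty}\|w_{(n)}\|_\infty^{1/n}\Big\}.$$
\end{proposition}

\begin{proof}
In Theorems \ref{ell} and \ref{hyp}, continuity served only to evaluate $r(T)$. If $\varphi$ is parabolic and $X=H^2(\D)$, then $h_s$ is inner, so \eqref{rot} and Lemma \ref{disk} apply at once. It remains to treat parabolic $\varphi$ on $A^2_\alpha(\D)$, which we reduce to the Hardy space.

For $F$ analytic on $\Pi$, put $m_F(y)=\int_{\mathbb R}|F(x+iy)|^2dx$. The spaces $\mathcal A=A^2_\alpha(\Pi)$ and $\mathcal H=H^2(\Pi)$ are defined by the norms
$$\|F\|_{\mathcal A}^2=\int_0^\infty m_F(y)y^\alpha\,dy,\qquad\|F\|_{\mathcal H}^2=\sup_{y>0}m_F(y).$$
By \cite{DGM}, each $F\in\mathcal A$ has the form $F(\zeta)=\int_0^\infty g(t)e^{it\zeta}dt$ with $\int_0^\infty|g|^2t^{-\alpha-1}dt<\infty$. So $m_F$ is nonincreasing, by Plancherel's theorem.

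The isomorphism $F\mapsto(\kappa')^\gamma(F\circ\kappa)$ of $\mathcal A$ onto $X$ turns $T$ into
$$SF(\zeta)=W(\zeta)F(\zeta+c),\qquad W\in H^\infty(\Pi),\quad|W\circ\kappa|=|w|.$$
The same map with exponent $1/2$ turns $S$, acting on $\mathcal H$, into a weighted composition operator on $H^2(\D)$ with the same $\varphi$ and the same $|w|$. On either space, $S$ is invertible exactly when $1/W\in H^\infty(\Pi)$. So the spectrum of $S$ on $\mathcal H$ is the stated disk, whose radius is $r(T)$. It suffices to show that if $S-\lambda$ is invertible on $\mathcal A$, then it is invertible on $\mathcal H$.

For $s\in(2\pi/|c|)\mathbb N$, multiplication by $e^{is\zeta}$ commutes with $S$. Thus $\|e^{is\zeta}F\|_{\mathcal A}\le C\|e^{is\zeta}(S-\lambda)F\|_{\mathcal A}$ for $F\in\mathcal A$, with $C$ independent of $s$ and $F$. As $s\to\infty$, monotone convergence gives
$$s^{\alpha+1}\|e^{is\zeta}F\|_{\mathcal A}^2=\int_0^\infty m_F(y/s)e^{-2y}y^\alpha\,dy\longrightarrow\|F\|_{\mathcal H}^2\int_0^\infty e^{-2y}y^\alpha\,dy.$$
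Hence $\|F\|_{\mathcal H}\le C\|(S-\lambda)F\|_{\mathcal H}$ for all $F\in\mathcal A$, infinite values being allowed. The subspace $\mathcal A\cap\mathcal H$ is dense in $\mathcal H$, since it contains $e^{i\epsilon\zeta}\mathcal H$ for all $\epsilon>0$. So $S-\lambda$ is bounded below on $\mathcal H$, and $(S-\lambda)\mathcal H$ contains $\mathcal A\cap\mathcal H$. It is therefore invertible on $\mathcal H$.
\end{proof}

Our argument does not decide for which $\lambda$ the operator $T-\lambda$ is Fredholm. For elliptic symbols on Bergman spaces this is studied in \cite{DGZ}.

\begin{question}
For parabolic or hyperbolic $\varphi$ and arbitrary $\psi\in H^\infty(\D)$, can the essential spectrum of $C_{\psi,\varphi}$ be found by a similarly direct argument?
\end{question}

\end{document}
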